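\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[in]{fullpage}

\def\ptk{{\em PTK}}
\def\cost{\mathrm{cost}}
\def\gain{\mathrm{gain}}
\def\ENP{\mathsf{E}^{\mathsf{NP}}}
\newcommand{\blk}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Quadratic Conditional Lower Bound for the $k$-Median Problem in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study the $k$-median problem in trees: given a tree with $n$ weighted vertices, choose $k$ medians so that the total weighted distance from the vertices to the medians is as small as possible. The companion $k$-center problem is solvable in $O(n\log n)$ time. For the $k$-median problem, Tamir (Oper.\ Res.\ Lett., 1996) gave an $O(kn^2)$-time algorithm, and in thirty years no algorithm has been found that is truly subquadratic in $n$ and polynomial in $k$. We show that the exponent $2$ is optimal, unless exhaustive search can be beaten by an exponential factor for the satisfiability of arbitrary Boolean formulas with $N$ variables and size $2^{o(N)}$. This holds even if $k\le n^{\delta}$, for any fixed $\delta>0$, and all weights and lengths are polynomially bounded integers. In particular, a deterministic $k^{O(1)}n^{2-\varepsilon}$-time algorithm would prove that $\ENP$ has no formulas of subexponential size.
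\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the $k$-median problem in trees. The input is a tree $T$ with $n$ vertices, a positive length for each edge, a weight $w(v)\ge 0$ for each vertex $v$, and an integer $k$. We write $d(u,v)$ for the distance between $u$ and $v$ in $T$. The {\em $k$-median problem} asks for a set $Q$ of $k$ vertices, called {\em medians}, that minimizes
\[
\cost(Q)=\sum_{v\in V(T)} w(v)\cdot \min_{f\in Q} d(v,f).
\]
Allowing medians in the interior of edges does not change the optimal value~\cite{Hakimi}. Replacing the sum by a maximum gives the {\em $k$-center problem}.

Kariv and Hakimi treated the two problems in a pair of papers in 1979. They obtained $O(n^2\log n)$ time for centers~\cite{KH1} and $O(k^2n^2)$ time for medians~\cite{KH2}. The bound for centers was lowered to $O(n\log^2 n)$~\cite{Cole,MT}, and then to $O(n\log n)$ by Wang and Zhang~\cite{WZ}. The bound for medians has remained quadratic in $n$. Tamir~\cite{Tamir} reduced it to $O(kn^2)$ in 1996. Benkoczi and Bhattacharya~\cite{BB} achieved $O(n\log^{k+2}n)$ time for fixed $k$, but this is exponential in $k$. It has remained open whether medians, like centers, can be found in near-linear time, or at least in $k^{O(1)}n^{2-\varepsilon}$ time for some $\varepsilon>0$.

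We give a conditional negative answer. Fix any $\varepsilon,\delta\in(0,1)$, and suppose that instances with $k\le n^\delta$ and polynomially bounded integer data can be solved in $O(n^{2-\varepsilon})$ time. We prove that for some $\gamma>0$, the satisfiability of every Boolean formula with $N$ variables and size at most $2^{\gamma N}$ can then be decided in $O(2^{(1-\varepsilon/5)N})$ time (Theorem~\ref{theo:main}). Such a satisfiability algorithm, if deterministic, implies that $\ENP$ has no formulas of size $2^{o(N)}$. This is the barrier that Abboud et al.~\cite{AHVW} established for edit distance. We know of no earlier lower bound of the form $n^{1+\Omega(1)}$ for the $k$-median problem in trees, under any hypothesis.

If $T$ is rooted and each vertex must be served by one of its ancestors, we obtain the {\em directed} case. It is also solvable in $O(kn^2)$ time~\cite{VGGIL}, and our lower bound holds for it too (Theorem~\ref{theo:directed}).

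\subsection{Related Work}

Several neighboring problems have fast algorithms. In a tree, one median can be found in $O(n)$ time~\cite{Goldman} and two in $O(n\log n)$ time~\cite{GS}. On a path, $k$ medians can be found in $O(kn)$ time~\cite{HT}. The directed case takes $n\log^{O(1)}n$ time for fixed $k$~\cite{CLR}. If the limit $k$ is replaced by opening costs, the problem on trees is solvable in $O(n\log n)$ time~\cite{SF}. The $k$-center problem in trees takes linear time if the weights are equal~\cite{Fred} or if $k$ is fixed~\cite{BDD}.

Quadratic lower bounds have usually been based on the 3SUM hypothesis or on the Strong Exponential Time Hypothesis. The former was recently refuted~\cite{AV}. Refutations of the latter, and of the Exponential Time Hypothesis, have been announced (see~\cite{Chukhin}). We use none of these hypotheses. The last two concern CNF formulas of bounded width, whereas our formulas are unrestricted and may be exponentially large. Through the standard reduction, a subexponential algorithm for 3-SAT gives time $2^{o(S)}$ for formulas of size $S$, which is of no help in this range.

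\subsection{Our Approach}

As in~\cite{AHVW,Williams05}, we split the variables of the formula into two halves, each with $M\approx 2^{N/2}$ assignments. An assignment of one half is the position $x$ of a single median on a path of $M$ vertices. For each assignment $y$ of the other half there is a subtree, of size a small power of $M$, whose task is to evaluate the formula at $(x,y)$.

The difficulty is that a subtree sees $x$ only as a distance. The cost of a fixed solution is linear in $x$, while the lowest bit of $x$ changes about $M$ times. To read the bits of $x$ we use the one global constraint of the problem, namely that there are $k$ medians. We regard this constraint as a constant number of linear equations with small coefficients, which we call {\em wires}. The Lagrange multipliers of the wires, or {\em prices}, subtract the leading digits from $x$, so that minimizing a quadratic function reveals the next digits.

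Using each wire once reveals only $O(\log k)$ bits. Our main technical step is to use each wire $h$ times, for any constant $h$. The prices of the $h$ uses have very different magnitudes, so a later user of a wire must know the earlier prices in order to cancel them. Yet no user can afford to know more than $O(\log k)$ bits of $x$. Two ideas reconcile these demands. First, we multiply numbers by evaluation and interpolation, so that each price depends on a small share of the information in $x$. Second, we assign the wires so that every user already holds the shares it needs.

Reading a parameter digit by digit with costs of different magnitudes is an idea from the lower bounds for parametric shortest paths~\cite{Carstensen,MS}. There a path carries new information across every layer of a graph, while we have one sum constraint for the whole instance. The multiplication method is due to Toom~\cite{Toom}. The assignment of wires was inspired by the use of side information in coded caching~\cite{MN}.

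\paragraph{Remark.} The reduction is unconditional, but the lower bound rests on the hardness of formula satisfiability. It concerns the exponent of $n$, and does not determine the best dependence on $k$. It also says nothing about equal vertex weights or polylogarithmic $k$.
\vspace{0.1in}

Section~\ref{sec:pre} recalls two facts about formulas and defines an intermediate knapsack problem. Section~\ref{sec:items} constructs the items that read the bits of $x$. Section~\ref{sec:formula} reduces satisfiability to the knapsack problem, and Section~\ref{sec:median} reduces that problem to the $k$-median problem. Section~\ref{sec:directed} treats the directed case.

\section{Preliminaries}
\label{sec:pre}

Intervals such as $[0,M)$ and $[1,h]$ are sets of integers. Algorithms run on a RAM with words of logarithmic length. In a rooted tree, every vertex counts as an ancestor of itself.

\subsection{Formula Satisfiability}

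A {\em formula} is a binary tree whose leaves are variables or constants and whose internal nodes are arbitrary Boolean operations on two arguments. Its {\em size} is its number of leaves.

\begin{lemma}\label{lem:spira}{\em \cite{Spira}}
A formula of size $S$ can be converted in polynomial time into an equivalent formula of depth $O(\log S)$.
\end{lemma}

The class $\ENP$ consists of the languages decidable in $2^{O(N)}$ time with an $\mathsf{NP}$ oracle. The next lemma is an instance of Williams's connection between algorithms and lower bounds, in the form used by Abboud et al. We need it only for Corollary~\ref{cor:main}.

\begin{lemma}\label{lem:williams}{\em \cite{AHVW,Williams13}}
If, for some $\varepsilon>0$, the satisfiability of formulas with $N$ variables and size $2^{o(N)}$ can be decided deterministically in $O(2^{(1-\varepsilon)N})$ time, then $\ENP$ does not have formulas of size $2^{o(N)}$.
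\end{lemma}

\subsection{The Parametric Tree Knapsack Problem}

We use the following parametric version of the tree knapsack problem~\cite{JN}, which we call \ptk. An instance consists of
\begin{itemize}
\item a rooted tree $G$, in which each node $v$ has a positive integer {\em size} $s(v)$ and a {\em cost} $c_v(x)=a_v+b_vx$ with integers $a_v$ and $b_v$;
\item a positive integer {\em capacity} $t$; and
\item integers $\Psi(0),\ldots,\Psi(M-1)$, with $M\ge 2$, that form a convex sequence.
\end{itemize}
A set $A$ of nodes is {\em closed} if it contains all ancestors of its members. It is {\em feasible} if it is closed and $\sum_{v\in A}s(v)=t$. Write $c_A(x)=\sum_{v\in A}c_v(x)$. The instance is {\em positive} if $c_A(x)+\Psi(x)<0$ for some feasible set $A$ and some $x\in[0,M)$.

\section{Reading the Bits of the Parameter}
\label{sec:items}

In this section we construct a collection of {\em items}, each with a vector of {\em loads} and a cost that is linear in $x$. An item is a guess about a small part of $x$. We show that for every $x$ there are prices for the loads under which the cheapest items are exactly the correct guesses. Throughout, $h\ge 1$ is a constant, and hidden constants may depend on it.

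\subsection{The Words}

Take an alphabet of $2^{h+1}$ letters. Let $\Omega$ be the set of words of length $2^{h-1}$, and let $U$ be the set of words of length $2^h$. Put $q=|\Omega|$ and $r=|U|=q^2$. We identify $\Omega$ with $[0,q)$ in an arbitrary way.

For $v\in U$ and $j\in[1,h]$, cut $v$ into consecutive pieces of length $2^{j-1}$. Let $L_j(v)$ be the concatenation of the first, third, fifth, \ldots\ pieces, and let $R_j(v)$ be the concatenation of the others. For each $j$, the map $v\mapsto (L_j(v),R_j(v))$ is a bijection from $U$ to $\Omega\times\Omega$. For $u\in U$, let $\Omega_j(u)$ be the set of words in $\Omega$ whose first $2^{j-1}$ letters all occur in $u$.

\begin{lemma}\label{lem:words}
For all $u,v\in U$, the following holds.
\begin{enumerate}
\item $\Omega_1(u)\supseteq\cdots\supseteq\Omega_h(u)$ and $\sum_{j=1}^h|\Omega_j(u)|\le q$.
\item If $j<j'$ and $L_{j'}(v)\in\Omega_{j'}(u)$, then $R_j(v)\in\Omega_j(u)$.
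\item $R_j(u)\in\Omega_j(u)$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusions and the third statement follow from the definition. At most half of the alphabet occurs in $u$, so $|\Omega_j(u)|\le q\cdot 2^{-2^{j-1}}\le q\cdot 2^{-j}$. This bounds the sum.

For the second statement, the hypothesis says that the first $2^{j'-1}$ letters of $v$ occur in $u$. The first $2^{j-1}$ letters of $R_j(v)$ are among the first $2^j$ letters of $v$, and $2^j\le 2^{j'-1}$.
\qed
\end{proof}

\subsection{The Blocks}

Let $B\ge q^q$ be a power of two, and put $M=B^{hr/2}$. Note that $q$ is even, $r\ge16$, and $B\ge 8hr$. We cut the base-$B$ representation of a number $x\in[0,M)$ into $hq$ {\em blocks} of $q/2$ digits each, starting with the most significant one:
\[
x=\sum_{g=0}^{hq-1}P_g\,x_g,\qquad\text{where } P_g=B^{(q/2)(hq-1-g)}\text{ and } x_g\in[0,B^{q/2}).
\]
The blocks form $h$ {\em rounds} of $q$ blocks. For $j\in[1,h]$ and $\beta\in\Omega$, we write $\blk j\beta=(j-1)q+\beta$ for the index of block $\beta$ of round $j$.

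If $X\in[0,B^{q/2})$ has the base-$B$ representation $\sum_i \xi_iB^i$, let $X[\alpha]$ be the value of the polynomial $\sum_i \xi_i\alpha^i$. Thus $X[B]=X$, and $0\le X[\alpha]<B^2$ for $\alpha\in\Omega$. The product of two such polynomials has degree less than $q$. Hence Lagrange interpolation gives
\begin{equation}\label{eq:toom}
X\cdot X'=\sum_{\alpha\in\Omega}\kappa_\alpha\, X[\alpha]\,X'[\alpha]\qquad\text{for all } X,X'\in[0,B^{q/2}),
\end{equation}
where
\[
\kappa_\alpha=\prod_{\alpha'\in\Omega\setminus\{\alpha\}}\frac{B-\alpha'}{\alpha-\alpha'}=(-1)^{q-1-\alpha}\binom{B}{\alpha}\binom{B-\alpha-1}{q-1-\alpha}
\]
is an integer of absolute value at most $B^q$.

\subsection{The Items}

There is one {\em type} for each $u\in U$. An {\em item} of type $u$ is an assignment of values to the following variables:
\begin{itemize}
\item $X_g\in[0,B^{q/2})$, for each $g=\blk j\beta$ with $\beta\in\Omega_j(u)$;
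\item $Y_{g,\alpha}\in[0,B^2)$, for each $g=\blk j\beta$ with $\beta\in\Omega$ and each $\alpha\in\Omega_j(u)$;
\item $Z_1,Z_2\in[0,B^4)$.
\end{itemize}
By Lemma~\ref{lem:words}(1), there are at most $q$ variables $X_g$ and at most $r$ variables $Y_{g,\alpha}$. So each type has at most $B^{r/2+2r+8}\le B^{3r}=M^{6/h}$ items.

Given $x$, the variable $X_g$ is {\em correct} if $X_g=x_g$, and $Y_{g,\alpha}$ is {\em correct} if $Y_{g,\alpha}=x_g[\alpha]$. An item is {\em correct} if all its $X$- and $Y$-variables are. An item is {\em basic} if $Z_1=Z_2=0$. For each $x$, each type has exactly one correct basic item. Every block index $g=\blk j\beta$ has a type with the variable $X_g$, for example the word $\beta\beta$.

We order the variables in $2hq$ {\em stages}: $X_g$ belongs to stage $2g$, and $Y_{g,\alpha}$ belongs to stage $2g+1$. The variables $Z_1$ and $Z_2$ belong to no stage.

\paragraph{The loads.}
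There are $2r$ {\em wires}, namely $(v,1)$ and $(v,2)$ for $v\in U$. Consider an item of type $u$. For each wire $\omega$ and round $j\in[1,h]$, the table below defines a stage $\tau(\omega,j)$, a {\em partial load} $z_{\omega,j}$, a {\em partial price} $\pi_{\omega,j}$, and an {\em estimate} $\hat\pi_{\omega,j}$. In the table, $L=L_j(v)$ and $R=R_j(v)$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
 & $\omega=(v,1)$ & $\omega=(v,2)$\\
\midrule
$\tau(\omega,j)$ & $2\blk jL$ & $2\blk jR+1$\\
$z_{\omega,j}$, if $L\in\Omega_j(u)$ & $X_{\blk jL}[R]$ & $Y_{\blk jR,L}$\\
$\pi_{\omega,j}$ & $2\kappa_R\sum_{g<\blk jL}P_g\,x_g[R]$ & $-2\,x_{\blk jR}[L]$\\
$\hat\pi_{\omega,j}$, if $R\in\Omega_j(u)$ & $2\kappa_R\sum_{g<\blk jL}P_g\,Y_{g,R}$ & $-2\,X_{\blk jR}[L]$\\
\bottomrule
\end{tabular}
\end{center}
If the condition in a row fails, the quantity is $0$. All variables in the table exist under the stated conditions; for $Y_{g,R}$ this uses the inclusions of Lemma~\ref{lem:words}(1). The partial prices depend only on $x$. The partial loads and the estimates depend only on the item.

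We add a round $h+1$ by putting $z_{(u,1),h+1}=-Z_1$, $z_{(u,2),h+1}=-Z_2$, and $z_{\omega,h+1}=0$ for all other wires. The {\em load} of the item is the vector $z\in\mathbb{Z}^{2r}$ with entries $z_\omega=\sum_{j=1}^{h+1}z_{\omega,j}$. They satisfy $|z_\omega|<B^4$. We abbreviate $z_{\omega,<j}=\sum_{j'<j}z_{\omega,j'}$ and $z_{\omega,>j}=\sum_{j'>j}z_{\omega,j'}$, where the second sum includes round $h+1$.

\paragraph{The costs and the prices.}
For $g=\blk j\beta$, define
\[
f_{2g}=P_gX_g^2+(P_g-1-2x)X_g,\qquad f_{2g+1}=\sum_{\alpha\in\Omega_j(u)}Y_{g,\alpha}^2,
\]
where $f_{2g}=0$ if the item has no variable $X_g$. Let $I_\tau$ be the set of pairs $(\omega,j)$ with $\tau(\omega,j)=\tau$. It has $q$ elements. Put $\Lambda=2MB^{q+7}+1$ and $\Lambda_\tau=\Lambda^{2hq-1-\tau}$. The {\em cost} of the item and the {\em price} of a wire $\omega$ are
\[
c(x)=\sum_{\tau=0}^{2hq-1}\Lambda_\tau\Big(f_\tau-\sum_{(\omega,j)\in I_\tau}\hat\pi_{\omega,j}\,z_{\omega,>j}\Big),
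\qquad
p_\omega(x)=\sum_{j=1}^h\Lambda_{\tau(\omega,j)}\,\pi_{\omega,j}.
\]
The parameter $x$ enters $c(x)$ only through the terms $-2xX_g$. So $c(x)$ is a linear function of $x$, with integer coefficients bounded by $M^{O(1)}$. Let $p(x)$ be the vector of prices.

\begin{lemma}\label{lem:price}
Fix $x\in[0,M)$ and a type $u$. The quantity $c(x)+p(x)\cdot z$ has the same value $\varphi_u(x)$ for all correct items of type $u$. For every other item of type $u$ it is at least $\varphi_u(x)+1$.
\end{lemma}
\begin{proof}
Collecting the terms of each stage gives $c(x)+p(x)\cdot z=\sum_\tau\Lambda_\tau E_\tau$, where
\begin{equation}\label{eq:stage}
E_\tau=\Big(f_\tau+\sum_{I_\tau}\pi_{\omega,j}\,z_{\omega,j}\Big)+\sum_{I_\tau}\pi_{\omega,j}\,z_{\omega,<j}+\sum_{I_\tau}(\pi_{\omega,j}-\hat\pi_{\omega,j})\,z_{\omega,>j}.
\end{equation}
We claim the following. Among the items whose variables of all stages before $\tau$ are correct, the integer $E_\tau$ depends only on the variables of stage $\tau$, and it is smallest exactly when these are all correct. We examine the three parts of~(\ref{eq:stage}) from right to left.

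The last sum vanishes. Indeed, let $\omega$ be $(v,1)$ or $(v,2)$, and suppose that $z_{\omega,j'}\ne0$ for some $j'>j$. Then either $j'\le h$ and $L_{j'}(v)\in\Omega_{j'}(u)$, or $j'=h+1$ and $v=u$. In both cases $R_j(v)\in\Omega_j(u)$ by Lemma~\ref{lem:words}. So $\hat\pi_{\omega,j}$ is given by the table. It involves only variables of stages before $\tau$, which are correct, and thus $\hat\pi_{\omega,j}=\pi_{\omega,j}$.

The middle sum involves only variables of rounds before $j$. These belong to stages before $\tau$, so the sum is the same for all items under consideration. It remains to study the expression in parentheses. Let $g=\blk j\beta$ be the block of stage $\tau$.

\paragraph{The case $\tau=2g$.}
If $\beta\notin\Omega_j(u)$, then the stage has no variable and the expression is $0$. Otherwise, as $v$ runs over the words with $L_j(v)=\beta$, the word $\alpha=R_j(v)$ runs over $\Omega$. By~(\ref{eq:toom}),
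\[
\sum_{I_\tau}\pi_{\omega,j}\,z_{\omega,j}=2\sum_{g'<g}P_{g'}\sum_{\alpha\in\Omega}\kappa_\alpha\,x_{g'}[\alpha]\,X_g[\alpha]=2X_g\sum_{g'<g}P_{g'}x_{g'}.
\]
Let $x'=x-\sum_{g'<g}P_{g'}x_{g'}$, so that $P_gx_g\le x'<P_g(x_g+1)$. The expression equals $P_gX_g^2+(P_g-1-2x')X_g$. Raising $X_g$ by one changes it by $2\big(P_g(X_g+1)-x'\big)-1$. This is negative for $X_g<x_g$ and positive for $X_g\ge x_g$. Hence $X_g=x_g$ is the only minimizer.

\paragraph{The case $\tau=2g+1$.}
As $v$ runs over the words with $R_j(v)=\beta$, the word $\alpha=L_j(v)$ runs over $\Omega$. The expression equals $\sum_{\alpha\in\Omega_j(u)}\big(Y_{g,\alpha}^2-2x_g[\alpha]\,Y_{g,\alpha}\big)$. Its only minimizer has $Y_{g,\alpha}=x_g[\alpha]$ for all $\alpha\in\Omega_j(u)$. This proves the claim.
\vspace{0.1in}

By the claim, all correct items have the same values $E_\tau$, which gives the first assertion.

For the second, note that $|\pi_{\omega,j}|$ and $|\hat\pi_{\omega,j}|$ are at most $2MB^{q+2}$, that $\sum_j|z_{\omega,j}|\le 2B^4$, and that $|f_\tau|\le 3MB^q+qB^4$. Hence $|E_\tau|\le MB^{q+7}=(\Lambda-1)/2$ for every item. Now take an item that is not correct, and let $\tau$ be the first stage in which it has an incorrect variable. Compared with a correct item, its terms before stage $\tau$ are equal, its $E_\tau$ is larger by at least $1$, and each later $E_{\tau'}$ is smaller by at most $\Lambda-1$. So its total is larger by at least $\Lambda_\tau-(\Lambda-1)\sum_{\tau'>\tau}\Lambda_{\tau'}=1$.
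\qed
\end{proof}

Let $\Phi(x)=\sum_{u\in U}\varphi_u(x)$. It can be computed from the correct basic items in $O(1)$ time for each $x$. The next lemma shows the purpose of the variables $Z_1$ and $Z_2$.

\begin{lemma}\label{lem:balance}
Let $x\in[0,M)$ and $J\in[1,B]$. There are $r$ correct items, one of each type, which together with $J-1$ copies of each correct basic item have total load zero. Moreover, the sequence $\Phi$ is concave.
\end{lemma}
\begin{proof}
Let $\zeta$ be the total load of the $r$ correct basic items. Its entries lie in $[0,rhB^2)\subseteq[0,B^3)$. For each type $u$, take the correct item with $Z_1=J\zeta_{(u,1)}$ and $Z_2=J\zeta_{(u,2)}$. These values are less than $B^4$. The $r$ chosen items have total load $\zeta-J\zeta$, and the copies add $(J-1)\zeta$.

Now consider all selections of one item of each type with total load zero. This family does not depend on $x$. By Lemma~\ref{lem:price}, each selection has total cost at least $\Phi(x)$ at $x$, and the case $J=1$ gives one whose cost is exactly $\Phi(x)$. So $\Phi$ is a minimum of linear functions.
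\qed
\end{proof}

\section{Reducing Satisfiability to \ptk}
\label{sec:formula}

Let $F$ be a formula with $N$ variables and size at most $2^{\gamma N}$, where $\gamma>0$ is a small constant depending on $h$. We assume that $N$ is large. Put $B=2^{\lceil N/(hr)\rceil}$ and $M=B^{hr/2}=\Theta(2^{N/2})$. After adding fewer than $hr$ unused variables, $F$ has $2\log_2M$ variables. We regard them as the bits of two numbers $x,y\in[0,M)$.

By Lemma~\ref{lem:spira}, we may assume that $F$ has depth $e=O(\gamma N)$, with an absolute hidden constant. We choose $\gamma$ so small that this conversion takes $O(M)$ time and
\begin{equation}\label{eq:small}
2\cdot 8^e+\log_2M+2<B.
\end{equation}

\subsection{The Tree $G$}

The tree has two kinds of nodes. A {\em gate} has a constant cost, load zero, and a new type $0\notin U$. An {\em item node} is a leaf that has the type and the load of some item.

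For each $y\in[0,M)$, each subformula $F'$ of $F$, and each $\sigma\in\{0,1\}$, we define a tree $G_y(F',\sigma)$. Its purpose is to test whether $F'(x,y)=\sigma$.
\begin{enumerate}
\item If $F'$ is a constant or a bit of $y$, the tree is a single gate. Its cost is $-1$ if the value of $F'$ is $\sigma$, and $0$ otherwise.
\item If $F'$ is a bit of $x$, let $g$ be the block containing this bit, and fix a type $u$ that has the variable $X_g$. The root is a gate of cost $0$. It has one child for each basic item of type $u$ in which the corresponding bit of $X_g$ is $\sigma$. This child is an item node of cost $c(x)-1$, where $c(x)$ is the cost of the item.
\item If $F'=F_1\circ F_2$, the root is a gate of cost $0$. For each pair $(\sigma_1,\sigma_2)$ with $\sigma_1\circ\sigma_2=\sigma$, it has a child, which is a gate of cost $1$. Below this child we attach new copies of $G_y(F_1,\sigma_1)$ and $G_y(F_2,\sigma_2)$.
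\end{enumerate}
By induction on the depth, $G_y(F,1)$ has at most $2\cdot8^e-1$ gates.

Take a complete binary tree of gates of cost $0$ with $M$ leaves, and attach $G_y(F,1)$ below the $y$-th leaf. Put the result below a new gate $\rho$ of cost $0$, the root of $G$. Finally, give $\rho$ a set of further children, called the {\em pool}. It consists of $B$ gates of cost $0$ and, for each item, $B$ item nodes with the cost of that item. We set $\Psi=-B\Phi$, which is convex by Lemma~\ref{lem:balance}.

\subsection{The Sizes}

Call a set of nodes {\em balanced} if its total load is zero and it has exactly $B$ nodes of each of the $r+1$ types.

\begin{lemma}\label{lem:sizes}
We can choose the sizes and the capacity $t$, all at most $B^{19r}$, so that a set of nodes has total size $t$ if and only if it is balanced.
\end{lemma}
\begin{proof}
Let $m=(r+1)B$. The size of a node is a number with $3r+2$ digits in base $B^6$. The leading digit is $1$. The next $r+1$ digits are the indicator vector of its type. The last $2r$ digits are the numbers $z_\omega+B^4\in[0,2B^4)$. In $t$, the leading digit is $m$, the next $r+1$ digits are $B$, and the last $2r$ digits are $mB^4$. All these numbers are at most $B^{18r+8}\le B^{19r}$.

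A balanced set has total size $t$. Conversely, a set of total size $t$ has at most $m$ nodes, because of the leading digits. Since $2mB^4\le B^6$, no carry occurs when their sizes are added. Comparing digits shows that the set is balanced.
\qed
\end{proof}

This completes the instance of \ptk. The tree $G$ has $O(MB^{4r})$ nodes and height $O(\log M)$, and each node has at most $B^{4r}-2$ children. All numbers are bounded by $M^{O(1)}$, and the instance can be built in $O(MB^{4r})$ time.

\begin{lemma}\label{lem:sat}
The instance is positive if and only if $F$ is satisfiable.
\end{lemma}
\begin{proof}
Fix $x$. Define the {\em reduced cost} of an item node $v$ of type $u$ and load $z$ as $\bar c_v=c_v(x)+p(x)\cdot z-\varphi_u(x)$. For a gate, let $\bar c_v$ be its cost. Every balanced set $A$ satisfies
\begin{equation}\label{eq:reduced}
\sum_{v\in A}\bar c_v=c_A(x)-B\Phi(x)=c_A(x)+\Psi(x).
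\end{equation}
Let $\gain(v)$ be the maximum of $-\sum_{v'\in A}\bar c_{v'}$ over all closed sets $A$ of the subtree rooted at $v$. Here the empty set is allowed and sizes are ignored. Then
\[
\gain(v)=\max\Big\{0,\ -\bar c_v+\sum_{v'\text{ a child of }v}\gain(v')\Big\}.
\]
By Lemma~\ref{lem:price}, all nodes of the pool have gain $0$. An item node outside the pool has gain $1$ if its item is correct, and gain $0$ otherwise.

We claim that the root of $G_y(F',\sigma)$ has gain $1$ if $F'(x,y)=\sigma$, and gain $0$ otherwise. This is immediate in the first case of the definition. In the second case, exactly one basic item of type $u$ is correct, and it appears as a child exactly when the bit of $x$ is $\sigma$. In the third case, by induction, the child for $(\sigma_1,\sigma_2)$ has gain $1$ if $F_1(x,y)=\sigma_1$ and $F_2(x,y)=\sigma_2$, and gain $0$ otherwise. Exactly one of the four pairs has this property, and it has a child exactly when $F'(x,y)=\sigma$. This proves the claim.

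If $F$ is unsatisfiable, then $\gain(\rho)=0$ for every $x$. So no closed set has negative reduced cost, and by~(\ref{eq:reduced}) the instance is not positive.

Suppose instead that $F(x,y)=1$. Take a closed set of $G_y(F,1)$ with reduced cost $-1$. Delete its incorrect item nodes; they are leaves with nonnegative reduced cost. Add the path up to $\rho$. By~(\ref{eq:small}), the resulting closed set has fewer than $B$ gates. It also has fewer than $B$ item nodes, since each of its gates has at most one correct item among its children outside the pool. All these items are correct and basic.

Add nodes from the pool until there are $B$ gates and $B-1$ copies of each correct basic item. Then add from the pool the $r$ items of Lemma~\ref{lem:balance} for $J=B$. All nodes taken from the pool have reduced cost $0$. The set is now closed and balanced, and its reduced cost is negative. By~(\ref{eq:reduced}), the instance is positive.
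\qed
\end{proof}

\section{The Lower Bound for the $k$-Median Problem}
\label{sec:median}

We now turn the instance of \ptk\ into an instance of the $k$-median problem. One median will select $x$, and the others will lie just below a feasible set.

We first make two changes that do not affect the answer. Let $b^*=\max_v|b_v|$. We add $b^*s(v)x$ to each $c_v(x)$ and subtract $b^*tx$ from $\Psi(x)$, so that all $b_v\ge0$. Then we multiply all sizes and $t$ by $B^{4r}$, so that each node $v$ has at most $s(v)-2$ children. The sizes and $t$ are now at most $B^{23r}$. We put $k=t+2$.

\subsection{The Tree $T$}

We use rational weights and lengths for now, and round them at the end.

\paragraph{The body.}
Attach new leaves to each node $v$ of $G$ until it has exactly $s(v)+1$ children. Each node receives at least three. Call the resulting tree $T_0$. Let $W(v)$ denote the total weight of the subtree of $T_0$ rooted at $v$, and let $W=W(\rho)$.

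We assign the weights from the bottom up. A node $v$ of $G$ has weight $b_v$. Three of its new leaves have weight $1+\sum_{v'}W(v')$, where $v'$ runs over the children of $v$ in $G$. Its other new leaves have weight $1$. Thus $W(v)\ge3W(v')\ge3$ for every child $v'$ of $v$ in $T_0$. Also $W(v)=b_v+O(s(v))+4\sum_{v'}W(v')$, with the sum over the children in $G$. Since $G$ has height $O(\log M)$, we get $W=M^{O(1)}$.

\paragraph{The handle.}
The {\em handle} is a path $o_0,o_1,\ldots,o_{M-1}$ with edges of length $1$. The tree $T$ consists of $T_0$, the handle, and an edge between $o_0$ and $\rho$. Let $H(x)=\sum_iw(o_i)\,|x-i|$ be the cost of serving the handle from $o_x$. For $0<x<M-1$, put
\[
w(o_x)=\tfrac12\big(\Psi(x-1)-2\Psi(x)+\Psi(x+1)\big)\ge0.
\]
Then $H$ and $\Psi$ have the same second differences, so $H-\Psi$ is linear. Its slope can be made zero by the choice of $w(o_0)-w(o_{M-1})$. We make this choice, with the smaller of the two weights equal to $2W$. Now $H(x)=\Psi(x)+H_0$ for a constant $H_0$. Let $\widehat H=M^{O(1)}$ be an upper bound on $|H_0|$.

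\paragraph{The lengths.}
For a vertex $v$ of $T_0$, let $\ell(v)$ be the number of leaves in its subtree, and let $a(v)$ be the sum of $a_{v'}$ over the nodes $v'$ of $G$ in its subtree. Define
\begin{align*}
\mu&=\widehat H+2\sum_{v\in G}|a_v|, & \eta(v)&=a(v)+\mu\,\ell(v),\\
\eta^*&=\widehat H+M+\max_v|\eta(v)|, & \lambda&=(k+6)\,\eta^*\,W.
\end{align*}
We choose the remaining edge lengths so that each vertex $v$ of $T_0$ is at distance
\[
D(v)=\frac{\lambda+\eta(v)}{W(v)}
\]
from $o_0$. We have $D(\rho)\ge(k+5)\eta^*>M$. If $v'$ is a child of $v$, then
\begin{equation}\label{eq:double}
D(v')-2D(v)\ge\frac{3(\lambda-\eta^*)-2(\lambda+\eta^*)}{W(v)}\ge\eta^*\ge M.
\end{equation}
In particular, all edge lengths are positive. Finally, define the threshold
\[
\theta=\sum_{v\in T_0}w(v)D(v)+H_0-(t+1)\lambda-\eta(\rho).
\]

\subsection{The Cost of a Solution}

Let $Q$ be a set of vertices of $T$, and let $S=Q\cap T_0$. Let $S_1$ consist of the vertices of $S$ with no proper ancestor in $S$. For $f\in S\setminus S_1$, let $f^+$ be its closest proper ancestor in $S$.

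\begin{lemma}\label{lem:cost}
Suppose that $Q$ meets the handle, and let $x$ be the smallest index with $o_x\in Q$. Let $H_Q\ge0$ be the contribution of the handle to $\cost(Q)$. Then
\begin{align*}
\cost(Q)-\theta={}&(t+1-|S|)\lambda+\sum_{f\in S\setminus S_1}W(f)D(f^+)+H_Q-H_0\\
&+\Big(\eta(\rho)-\sum_{f\in S}\eta(f)\Big)+x\Big(W-\sum_{f\in S_1}W(f)\Big).
\end{align*}
\end{lemma}
\begin{proof}
Let $v\in T_0$. Suppose that $f\in S$ is not an ancestor of $v$, and let $v'$ be their lowest common ancestor. By~(\ref{eq:double}),
\[
d(v,f)=D(v)+D(f)-2D(v')\ge D(v)+M>d(v,o_x).
\]
Hence $v$ is served by its closest ancestor in $S$ if it has one, and by $o_x$ otherwise.

It follows that the distance from $v$ to $Q$ is $D(v)+x$ minus a telescoping sum over the ancestors $f\in S$ of $v$. The term of $f$ is $D(f)+x$ if $f\in S_1$, and $D(f)-D(f^+)$ otherwise. When we multiply by $w(v)$ and sum over $v$, the term of $f$ receives the coefficient $W(f)$. The identity now follows from $W(f)D(f)=\lambda+\eta(f)$.
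\qed
\end{proof}

\begin{lemma}\label{lem:median}
If the instance of \ptk\ is positive, then some set of $k$ medians has cost at most $\theta-1$. Otherwise, every set of $k$ medians has cost at least $\theta$.
\end{lemma}
\begin{proof}
Call $S\subseteq T_0$ a {\em frontier} if every leaf of $T_0$ has exactly one ancestor in $S$. The proper ancestors of the vertices of a frontier form a closed set $A$ of $G$, and this is a bijection between frontiers and closed sets. The frontier of $A$ arises from $\{\rho\}$ by replacing each $v\in A$, from the top down, with its $s(v)+1$ children. Therefore
\[
|S|=1+\sum_{v\in A}s(v),\qquad \sum_{f\in S}\eta(f)=\eta(\rho)-\sum_{v\in A}a_v,\qquad \sum_{f\in S}W(f)=W-\sum_{v\in A}b_v.
\]
Call $Q$ {\em regular} if it consists of one vertex $o_x$ and a frontier of size $t+1$. Such frontiers correspond to the feasible sets $A$. For a regular $Q$ we have $H_Q=H(x)$, since $D(\rho)>M$. So Lemma~\ref{lem:cost} gives
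\[
\cost(Q)-\theta=c_A(x)+\Psi(x),
\]
which is an integer. It remains to show that $\cost(Q)\ge\theta$ for every set $Q$ of $k$ vertices that is not regular.

The last term in Lemma~\ref{lem:cost} is nonnegative. Hence, whenever $Q$ meets the handle and $|S|\le k$,
\begin{equation}\label{eq:crude}
\cost(Q)-\theta\ge(t+1-|S|)\lambda+|S\setminus S_1|\cdot D(\rho)-(k+1)\eta^*.
\end{equation}
There are four cases.
\begin{enumerate}
\item $|S|=t+2$, so that $Q$ misses the handle. Adding $o_0$ to $Q$ lowers the cost by at least $w(o_0)D(\rho)\ge2(\lambda-\eta^*)$. Applying~(\ref{eq:crude}) to $Q\cup\{o_0\}$ gives $\cost(Q)-\theta\ge\lambda-(k+3)\eta^*>0$.
\item $|S|\le t$. Then~(\ref{eq:crude}) gives $\cost(Q)-\theta\ge\lambda-(k+1)\eta^*>0$.
\item $|S|=t+1$ and $S\ne S_1$. Then~(\ref{eq:crude}) gives $\cost(Q)-\theta\ge D(\rho)-(k+1)\eta^*>0$.
\item $|S|=t+1$ and $S=S_1$, but some leaf has no ancestor in $S$. The subtrees of the vertices of $S$ are disjoint and miss a leaf. So $\eta(\rho)-\sum_{f\in S}\eta(f)\ge\mu-2\sum_v|a_v|=\widehat H$, and Lemma~\ref{lem:cost} gives $\cost(Q)-\theta\ge\widehat H-H_0\ge0$.
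\end{enumerate}
This covers all sets that are not regular.
\qed
\end{proof}

\begin{theorem}\label{theo:main}
For all $\varepsilon,\delta\in(0,1)$ there are constants $C$ and $\gamma>0$ with the following property. Suppose that the $k$-median problem in trees can be solved in $O(n^{2-\varepsilon})$ time whenever $k\le n^\delta$ and all weights and lengths are integers not exceeding $n^C$. Then the satisfiability of formulas with $N$ variables and size at most $2^{\gamma N}$ can be decided in $O(2^{(1-\varepsilon/5)N})$ time.
\end{theorem}
\begin{proof}
Fix an integer $h\ge\max\{216/\varepsilon,\,50/\delta\}$, and let $\gamma$ be as in Section~\ref{sec:formula}. Given $F$, build $T$. By Lemmas~\ref{lem:sat} and~\ref{lem:median}, the optimal value is at most $\theta-1$ if $F$ is satisfiable, and at least $\theta$ otherwise. Since $B^r=M^{2/h}$, we have
\[
M\le n=O(MB^{27r})=O(M^{1+54/h}),\qquad k\le M^{46/h}+2.
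\]
Thus $k\le n^\delta$ for large $N$.

All weights and lengths are quotients of $O(\log n)$-bit integers and are at most some integer $V=n^{O(1)}$. Round each of them up to a multiple of $1/\Gamma$, where $\Gamma=12n^2V$. The cost of a solution is a sum of at most $n^2$ products of a weight and an edge length, and each product grows by at most $3V/\Gamma$. So the optimal value grows by at most $1/4$. Multiplying all weights and lengths by $\Gamma$ then gives integers bounded by $n^C$, where $C$ depends only on $h$. We compute $\theta$ to within $1/8$ in $O(n)$ time by fixed-point arithmetic. The optimal value of the integer instance now tells whether $F$ is satisfiable.

The construction takes $O(M^{1+54/h})$ time. The assumed algorithm takes time
\[
O(M^{(2-\varepsilon)(1+54/h)})=O(M^{2-\varepsilon/2})=O(2^{(1-\varepsilon/4)N}).
\]
The stated bound also absorbs any factor polynomial in $N$ for operations on words.
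\qed
\end{proof}

\begin{corollary}\label{cor:main}
If the $k$-median problem in trees, with polynomially bounded integer data, has a deterministic $O(k^cn^{2-\varepsilon})$-time algorithm for some constants $c$ and $\varepsilon>0$, then $\ENP$ does not have formulas of size $2^{o(N)}$.
\end{corollary}
\begin{proof}
We may assume that $c\ge1$ and $\varepsilon<1$. For $k\le n^{\varepsilon/(2c)}$ the algorithm takes $O(n^{2-\varepsilon/2})$ time. Apply Theorem~\ref{theo:main} and Lemma~\ref{lem:williams}.
\qed
\end{proof}

\paragraph{Remark.} The reduction is deterministic and makes a single call, so Theorem~\ref{theo:main} also holds with randomized algorithms on both sides.

\section{The Directed $k$-Median Problem}
\label{sec:directed}

In the directed case, the tree is rooted, the root is always a median, and every vertex is served by its closest ancestor among the medians. The vertices of $T_0$ already behave in this way, so only the handle has to change.

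Add a new root $o$, adjacent to $o_{M-1}$ and at distance $K$ from $o_0$, where $K\ge2M$ is fixed below. We allow $k=t+2$ medians besides $o$. Let $\psi=1+\max_x|\Psi(x)|$, and define the weights of the handle by their prefix sums:
\[
w(o_0)+\cdots+w(o_x)=\Pi_x,\qquad\text{where }\Pi_x=\frac{3\psi K-\Psi(x)}{K-x}.
\]
The weights are nonnegative. Indeed, $\Pi_0>0$, and $\Pi_{x+1}\ge\Pi_x$ is equivalent to
\[
3\psi K-\Psi(x)\ge\big(\Psi(x+1)-\Psi(x)\big)(K-x),
\]
where the left side is at least $2\psi K$ and the right side is at most $2\psi K$.

If $o_x$ is the only median on the handle, then the handle contributes
\[
H(x)=\sum_iw(o_i)(K-i)-\Pi_x\,(K-x)=\Psi(x)+H_0
\]
for a constant $H_0$. Since $0\le H(M-1)\le M\,\Pi_{M-1}\le8\psi M$, we may take $\widehat H=9\psi M$. This bound does not depend on $K$. We define $\lambda$, the lengths in $T_0$, and $\theta$ as in Section~\ref{sec:median}, and then put $K=2\lambda$.

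\begin{theorem}\label{theo:directed}
Theorem~\ref{theo:main} and Corollary~\ref{cor:main} also hold for the directed $k$-median problem in trees.
\end{theorem}
\begin{proof}
Let $Q$ denote the set of medians other than $o$. Lemma~\ref{lem:cost} remains true, because the first step of its proof now holds by definition. In the proof of Lemma~\ref{lem:median}, a regular $Q$ still has $H_Q=H(x)$, and only the first of the four cases changes. If $Q$ misses the handle, then adding $o_0$ lowers the cost by at least $w(o_0)K=3\psi K-\Psi(0)\ge2\lambda$, which is more than that case needs. The tree has one more vertex and one more median, and the rounding and the time analysis are unchanged.
\qed
\end{proof}

\end{document}
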